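\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator\Ex{E}
\newcommand{\sat}{\textsc{Sat}}

\title{A short proof that random 3-\sat\ formulas\\
of density above 4.453 have no cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Maneva and Sinclair states that a random 3-\sat\ formula of
density greater than $4.453$ has, with high probability, no non-trivial core
assignment. We give a short, self-contained proof by showing that the formula
is unsatisfiable with high probability already at density $4.41$. The proof
uses Jensen's inequality to compare the effects of a random 3-clause and a
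random unit clause on the probability of satisfiability. Its numerical part
consists of two inequalities that can be checked by hand.
\end{abstract}

\section{Introduction}

A random 3-\sat\ formula of density $\alpha$ consists of
$\lfloor\alpha n\rfloor$ independent random clauses on $n$ variables. By a
theorem of Friedgut~\cite{Fri99}, its probability of being satisfiable falls
from nearly 1 to nearly 0 as $\alpha$ crosses a threshold $\alpha_c(n)$.
Carenini~\cite{Car26} has recently shown that this threshold converges
(see also~\cite{OAI26,Gam26}).

The Survey Propagation heuristic~\cite{MPZ02} places the threshold near
$4.267$, on the premise that the solutions form well-separated clusters. One
way to describe a cluster is by its \emph{core}~\cite{MMW07}, the partial
assignment that remains when unconstrained variables are repeatedly erased from
a solution. For $k$-\sat\ with $k\ge9$, Achlioptas and
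Ricci-Tersenghi~\cite{AR06} proved that non-trivial cores appear below the
threshold. For $k=3$, Maneva and Sinclair obtained the following result in the
opposite direction.

\begin{theorem}[\cite{MS07}]
\label{thm:main}
For every $\alpha>4.453$, the probability that a random 3-\sat\ formula of
density $\alpha$ has a non-trivial core assignment tends to $0$ as
$n\to\infty$.
\end{theorem}

Their argument combines two first moment calculations. It ends with an
inequality in four real parameters, for which they give numerical evidence and
the outline of a verification needing more than $10^{10}$ function evaluations.
Boufkhad and Hugel~\cite{BH10} lowered the constant to $4.419$ with a refined
weighting. We will deduce Theorem~\ref{thm:main} from a stronger statement that
turns out to be much easier to prove.

\begin{theorem}
\label{thm:unsat}
For all sufficiently large $n$ and every $\alpha\ge4.41$, a random 3-\sat\
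formula of density $\alpha$ is satisfiable with probability at most
$\exp(-10^{-4}n)$.
\end{theorem}

Every core comes from a satisfying assignment, so Theorem~\ref{thm:unsat}
implies Theorem~\ref{thm:main}, as well as the improvement in~\cite{BH10}.

Our contribution is the proof, since better constants are now known. First
moment arguments brought the upper bound on the threshold down to
$4.506$~\cite{DBM00} and then $4.4898$~\cite{DKMP08}, which is not enough for
Theorem~\ref{thm:main}. However, Vorobyev~\cite{Vor26} has recently reached
$4.268$, and Achlioptas and Vorobyev~\cite{AV26} the value $4.26678\ldots$
predicted by Survey Propagation (see also~\cite{Thr26}). These papers use the
interpolation method of Franz and Leone~\cite{FL03} and Panchenko and
Talagrand~\cite{PT04}, in which clauses are gradually replaced by constraints
on single variables. The closest to ours is~\cite{Vor26}. Following Achlioptas
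and Menchaca-M\'endez~\cite{AM12}, it studies the minimum number of violated
clauses. It uses auxiliary warnings with random rates, a replica expansion of a
logarithm, Poissonization, a martingale concentration bound, and a
machine-checked evaluation of a sum of 128 terms.

Our proof is also an interpolation, but we apply it to the logarithm of the
probability of satisfiability, and then none of those steps is needed. Suppose
that a fraction $q$ of all literals are false in every solution of a
satisfiable formula. A new random unit clause makes the formula unsatisfiable
with probability $q$, and a new random 3-clause does so with probability about
$q^3$. By Jensen's inequality, we can compare the two effects knowing nothing
about the distribution of $q$. The outcome is that a 3-clause can be exchanged,
at a fixed cost, for a unit clause that is present with probability $1/3$.
After all the exchanges we have only to bound the probability that a list of
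random literals contains no complementary pair.

Several of these ingredients have appeared before. Bayati, Gamarnik and
Tetali~\cite{BGT13} used frozen variables and convexity to interpolate the
probability of satisfiability between one formula and two smaller ones.
Comparisons between short and full clauses are used in the proofs that the
threshold converges~\cite{Car26,OAI26}; see~\cite[Lemma~3.1]{Gam26}. A
difference inequality similar to ours, for a different quantity, is solved by
binomial averaging in~\cite[Section~4]{Vor26}. The step that we have not seen
elsewhere is the exchange inequality of Lemma~\ref{lem:exchange}, together with
its use to bound the threshold.

Section~\ref{sec:defs} fixes the model and the notation.
Section~\ref{sec:proof} proves Theorem~\ref{thm:unsat}, without relying on any
of the results cited above. Section~\ref{sec:remarks} discusses the scope of
the method.

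\section{Technical definitions}
\label{sec:defs}

We work with $n\ge3$ Boolean variables and their $2n$ literals. A \emph{random
3-clause} is chosen uniformly from the $8\binom n3$ disjunctions of three
literals on distinct variables. A \emph{random unit clause} is a uniformly
chosen literal. Let $\varphi_{m,u}$ be the conjunction of $m$ random 3-clauses
and $u$ random unit clauses, all independent. The random formula of density
$\alpha$ is $\varphi_{\lfloor\alpha n\rfloor,0}$, exactly as in~\cite{MS07}.
Put
\[
P(m,u):=\Pr[\varphi_{m,u}\text{ is satisfiable}],
\qquad L(m,u):=\ln P(m,u).
\]
A fixed assignment satisfies $\varphi_{m,u}$ with probability
$(7/8)^m2^{-u}>0$, so $L$ is finite. Clearly $L\le0$, and $L$ is non-increasing
in each argument.

\begin{definition}
In a partial assignment $\sigma\in\{0,1,\ast\}^n$, an assigned variable is
\emph{constrained} if it supplies a true literal to a clause whose other two
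literals are false. The \emph{core} of a satisfying assignment is obtained by
changing unconstrained assigned variables to $\ast$, one at a time, for as long
as possible. A \emph{core assignment} is the core of some satisfying
assignment, and it is \emph{non-trivial} if it differs from $\ast^n$.
\end{definition}

All that we need from this definition is that an unsatisfiable formula has no
core assignments.

\begin{definition}
A literal is \emph{dead} for a satisfiable formula $\varphi$ if it is false in
every satisfying assignment of $\varphi$.
\end{definition}

A literal and its negation cannot both be dead. Hence the dead literals lie on
distinct variables (the frozen, or backbone, variables), and there are at most
$n$ of them.

\section{Proof of the main theorem}
\label{sec:proof}

We first state two lemmas and a numerical claim and derive the theorems from
them. Their proofs occupy the three subsections. Throughout we use the
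constants
\[
K:=1.369,\qquad z:=\ln(7/2),\qquad \kappa:=4.41/3=1.47 .
\]
The first lemma, proved in Section~\ref{sec:exchange}, removes one 3-clause.

\begin{lemma}
\label{lem:exchange}
There is an $n_0$ such that, for all $n\ge n_0$ and all $m,u\ge0$,
\[
L(m+1,u)\le \tfrac13\ln K+\tfrac23L(m,u)+\tfrac13L(m,u+1).
\]
\end{lemma}

Repeating this step removes them all. Let $B_m$ be a binomial random variable
with $m$ trials and success probability $1/3$.

\begin{corollary}
\label{cor:iterate}
For all $n\ge n_0$ and all $m,u\ge0$,
\[
L(m,u)\le \tfrac m3\ln K+\Ex[L(0,u+B_m)].
\]
\end{corollary}
\begin{proof}
For $m=0$ this is an equality. If it holds for $m$ and every $u$, then
Lemma~\ref{lem:exchange} gives
\[
L(m+1,u)\le\tfrac{m+1}3\ln K
+\tfrac23\Ex[L(0,u+B_m)]+\tfrac13\Ex[L(0,u+1+B_m)],
\]
and the last two terms add up to $\Ex[L(0,u+B_{m+1})]$.
\end{proof}

The second lemma, proved in Section~\ref{sec:units}, deals with formulas that
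contain only unit clauses.

\begin{lemma}
\label{lem:units}
For all $u\ge0$ we have $P(0,u)\le 6^n\,u!\,/\,(2zn)^u$.
\end{lemma}

All the arithmetic is collected in the following claim, which is checked in
Section~\ref{sec:numerical}. Part~(a) is used in the proof of
Lemma~\ref{lem:exchange}.

\begin{claim}
\label{claim:numerical}
The following inequalities hold:
\[
\text{\rm(a)}\ \ \max_{0\le y\le1/2}\frac{(1-y^3)^3}{1-y}<K;
\qquad\qquad
\text{\rm(b)}\ \ \ln6+\kappa\left(\ln\frac{K\kappa}{2z}-1\right)<-10^{-4}.
\]
\end{claim}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:unsat}]
Since $L$ is non-increasing, it suffices to consider $m=\lfloor4.41n\rfloor$
clauses. Let $u=\lfloor\kappa n-n^{2/3}\rfloor$. The variable $B_m$ has mean
$\kappa n+O(1)$ and variance at most $n$, so $\Pr[B_m\ge u]\to1$ by Chebyshev's
inequality. As $L(0,\cdot)$ is non-positive and non-increasing,
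Corollary~\ref{cor:iterate} yields
\[
L(m,0)\le\kappa n\ln K+\Pr[B_m\ge u]\;L(0,u).
\]
By Lemma~\ref{lem:units} and the estimate $\ln u!=u\ln u-u+O(\ln u)$,
\[
\frac1nL(0,u)\le\ln6+\kappa\left(\ln\frac{\kappa}{2z}-1\right)+o(1).
\]
Together these give
\[
\frac1nL(m,0)\le\ln6+\kappa\left(\ln\frac{K\kappa}{2z}-1\right)+o(1),
\]
which is less than $-10^{-4}$ for large $n$ by Claim~\ref{claim:numerical}(b).
This proves Theorem~\ref{thm:unsat}. Theorem~\ref{thm:main} follows because a
formula with a core assignment is satisfiable.
\end{proof}

\subsection{Exchanging a 3-clause for a unit clause: Proof of
Lemma~\ref{lem:exchange}}
\label{sec:exchange}

Let $\varphi$ be a satisfiable formula with $b$ dead literals, and let
$q=q(\varphi):=b/(2n)\le1/2$. For a clause $c$, the formula $\varphi\wedge c$
is unsatisfiable if and only if every solution of $\varphi$ falsifies every
literal of~$c$, that is, if and only if all the literals of $c$ are dead. For a
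random unit clause this has probability~$q$. For a random 3-clause it has
probability
\[
\frac{\binom b3}{8\binom n3}
\;\ge\;\frac{b(b-1)(b-2)}{8n^3}
\;\ge\;\frac{b^3-3b^2}{8n^3}
\;\ge\; q^3-\frac3{8n}.
\]

Now take $\varphi=\varphi_{m,u}$, let $S$ be the event that it is satisfiable,
and put $y:=\Ex[q\mid S]\in[0,1/2]$. The formula $\varphi\wedge c$ can be
satisfiable only on $S$, and the new clause $c$ is independent of $\varphi$.
Therefore
\begin{equation}
\label{eq:unit}
\frac{P(m,u+1)}{P(m,u)}=1-y
\end{equation}
and
\begin{equation}
\label{eq:three}
\frac{P(m+1,u)}{P(m,u)}
\;\le\;1-\Ex[q^3\mid S]+\frac3{8n}
\;\le\;1-y^3+\frac3{8n}
\;\le\;\left(1+\frac1n\right)(1-y^3).
\end{equation}
In~\eqref{eq:three}, the second inequality is Jensen's and the third uses
$1-y^3\ge7/8$.

The inequality in Claim~\ref{claim:numerical}(a) is strict. So there is an
absolute constant $n_0$ such that $(1+1/n)^3(1-y^3)^3\le K(1-y)$ for all
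$n\ge n_0$ and all $y\in[0,1/2]$. For these $n$, \eqref{eq:unit}
and~\eqref{eq:three} give
\[
\left(\frac{P(m+1,u)}{P(m,u)}\right)^3\le K\,\frac{P(m,u+1)}{P(m,u)}.
\]
Taking logarithms and dividing by 3 proves the lemma. \qed

\subsection{Formulas of unit clauses: Proof of Lemma~\ref{lem:units}}
\label{sec:units}

We have $P(0,u)=N_u/(2n)^u$, where $N_u$ is the number of sequences of $u$
literals in which no variable occurs with both signs. Such a sequence is
specified by the positions occupied by each variable and by one sign for each
variable that occurs. Thus, with $w_0=1$ and $w_j=2$ for $j\ge1$,
\[
N_u\frac{z^u}{u!}
=\sum_{j_1+\dots+j_n=u}\ \prod_{i=1}^n\frac{w_{j_i}z^{j_i}}{j_i!}
\le\Bigg(\sum_{j\ge0}\frac{w_jz^j}{j!}\Bigg)^{n}
=(2e^z-1)^n=6^n.
\]
Rearranging proves the lemma. \qed

\subsection{Two numerical inequalities: Proof of Claim~\ref{claim:numerical}}
\label{sec:numerical}

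(a) The logarithmic derivative of $(1-y^3)^3/(1-y)$ is
\[
\frac1{1-y}-\frac{9y^2}{1-y^3}=\frac{1+y-8y^2}{1-y^3}.
\]
On $[0,1/2]$ it changes sign once, from positive to negative, at
$y_0=(1+\sqrt{33})/16$. From $5.744^2<33<5.745^2$ we get $0.4215<y_0<0.4216$,
and hence $y_0^3>0.07488$. The maximum is therefore less than
\[
\frac{0.92512^3}{0.5784}<\frac{0.7918}{0.5784}<1.369 .
\]

\noindent
(b) We use the values $\ln(7/2)>1.2527$, $\ln(5/4)>0.22314$ and $\ln6<1.7918$.
The first gives
\[
\frac{K\kappa}{2z}<\frac{2.01243}{2.5054}<0.8033=\frac45\times1.004125 .
\]
Since $\ln(1+x)\le x$, it follows that
$\ln\frac{K\kappa}{2z}<-0.22314+0.004125<-0.219$. The left-hand side of~(b) is
thus less than
\[
1.7918-1.47\times1.219=-0.00013 ,
\]
as required. \qed

\section{Concluding remarks}
\label{sec:remarks}

The probability $1/3$ and the value $z=\ln(7/2)$ were chosen to keep the
arithmetic short. Any inequality $1-y^3\le C(1-y)^\gamma$ on $[0,1/2]$, with
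$0<\gamma<1$, allows a 3-clause to be exchanged for a unit clause that is
present with probability $\gamma$. A rough calculation, which we do not claim
as a theorem, indicates that optimizing $\gamma$ and $z$ would only lower
$4.41$ to about $4.396$. The method summarizes a random formula by the single
number $y$, whereas the sharper bounds of~\cite{Vor26,AV26} use a distribution
of warning rates. In this respect it resembles the non-rigorous factorized
ansatz of Franz, Leone, Ricci-Tersenghi and Zecchina~\cite{FLRZ01}. We recall
the same figure being quoted for that ansatz, but have not checked that the two
calculations coincide.

Finally, our argument excludes cores by excluding solutions. It gives no
information on the question that motivated~\cite{MS07}, namely whether random
3-\sat\ formulas have non-trivial cores just below the threshold.

\begin{thebibliography}{99}

\bibitem{AM12} D.~Achlioptas and R.~Menchaca-M\'endez.
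Unsatisfiability bounds for random CSPs from an energetic interpolation method.
In \emph{Proc.\ ICALP}, 2012.

\bibitem{AR06} D.~Achlioptas and F.~Ricci-Tersenghi.
On the solution-space geometry of random constraint satisfaction problems.
In \emph{Proc.\ STOC}, 2006. arXiv:cs/0611052.

\bibitem{AV26} D.~Achlioptas and F.~Vorobyev.
The random $k$-SAT threshold is at most the survey propagation prediction.
arXiv:2611.40512, 2026.

\bibitem{BGT13} M.~Bayati, D.~Gamarnik and P.~Tetali.
Combinatorial approach to the interpolation method and scaling limits in sparse
random graphs. \emph{Annals of Probability} 41, 2013.

\bibitem{BH10} Y.~Boufkhad and T.~Hugel.
Estimating satisfiability. arXiv:1005.4518, 2010.

\bibitem{Car26} G.~Carenini.
\emph{Electronic Colloquium on Computational Complexity}, Report TR26-229, 2026.

\bibitem{DKMP08} J.~D\'iaz, L.~Kirousis, D.~Mitsche and X.~P\'erez-Gim\'enez.
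A new upper bound for 3-SAT. In \emph{Proc.\ FSTTCS}, pages 163--174, 2008.

\bibitem{DBM00} O.~Dubois, Y.~Boufkhad and J.~Mandler.
Typical random 3-SAT formulae and the satisfiability threshold.
In \emph{Proc.\ SODA}, 2000. Full version: ECCC Report TR03-007.

\bibitem{FL03} S.~Franz and M.~Leone.
Replica bounds for optimization problems and diluted spin systems.
\emph{Journal of Statistical Physics} 111, 2003.

\bibitem{FLRZ01} S.~Franz, M.~Leone, F.~Ricci-Tersenghi and R.~Zecchina.
Exact solutions for diluted spin glasses and optimization problems.
arXiv:cond-mat/0103328, 2001.

\bibitem{Fri99} E.~Friedgut.
Sharp thresholds of graph properties, and the $k$-SAT problem.
\emph{Journal of the American Mathematical Society} 12, 1999.

\bibitem{Gam26} D.~Gamarnik.
The satisfiability conjecture for random k-SAT formulas. Human-friendly
exposition of the recent OpenAI resolution. arXiv:2611.10139, 2026.

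\bibitem{MMW07} E.~Maneva, E.~Mossel and M.~J.~Wainwright.
A new look at survey propagation and its generalizations.
\emph{Journal of the ACM} 54, 2007.

\bibitem{MS07} E.~Maneva and A.~Sinclair.
On the satisfiability threshold and clustering of solutions of random 3-SAT
formulas. arXiv:0710.0805, 2007.

\bibitem{MPZ02} M.~M\'ezard, G.~Parisi and R.~Zecchina.
Analytic and algorithmic solution of random satisfiability problems.
\emph{Science} 297, 2002.

\bibitem{OAI26} OpenAI.
A limiting satisfiability threshold for every fixed clause size.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PT04} D.~Panchenko and M.~Talagrand.
Bounds for diluted mean-fields spin glass models.
\emph{Probability Theory and Related Fields} 130, 2004.

\bibitem{Thr26} \emph{The random $k$-SAT threshold}.
Preprint, arXiv:2612.21251, 2026.

\bibitem{Vor26} F.~Vorobyev.
An upper bound of 4.268 for the random 3-SAT satisfiability threshold.
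arXiv:2610.10599, 2026.

\end{thebibliography}

\end{document}
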